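\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof}: }
\newcommand{\cx}{\hfill$\Box$\medskip}

\title{ON GLOBAL EXISTENCE OF NONLOCALIZED SOLUTIONS OF LATTICES WITH ARBITRARILY STRONG NONLINEARITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Fermi-Pasta-Ulam (FPU) lattice has a unique global solution for all bounded initial data and every $C^2$ potential bounded below by $-C(1+r^2)$. The data need not decay, the growth and oscillation of the force are unrestricted, and singular potentials are allowed. For the force $r+r^p$, $p$ odd, we determine the exact growth of the initial energy at which blow up becomes possible. In two dimensions we show that global existence holds for every force that is restoring at large strains, and that an arbitrarily small uniform perturbation of the potential can destroy it.
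\end{abstract}

\section{Introduction}

Chains of anharmonic oscillators are basic models of energy transport in crystals and long molecules. When the total energy is finite, their Cauchy problem is well understood. Perla Menzala and Konotop \cite{PK} proved global existence and uniqueness of localized solutions of the FPU lattice with force $r+r^p$, $p$ odd. Conservation of energy gives the same conclusion for nonnegative potentials \cite{Pan}, and global existence and blow up for the cubic potential were recently studied in \cite{TZ}.

Wave trains, shocks and disordered states, however, have infinite energy. For them one must exclude that an unlimited amount of energy reaches one site in finite time. Lanford, Lebowitz and Lieb \cite{LLL} did so for lattices with a dominant on-site potential, and for almost all data with respect to a Gibbs state; see also \cite{MPP}. Dobrushin and Fritz \cite{DF} treated particles on a line with inverse power singularities. The closest result to ours is that of Butt\`a and Marchioro \cite{BM}. It covers even nonnegative polynomial potentials of degree $p+1$ on $\Z^d$, and data with logarithmic energy fluctuations, provided that
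\begin{equation}\label{kappa}
d<\kappa:=\frac{2(p+1)}{p-1}.
\end{equation}
The results for explicit classes of data rest on bounds for the force, or its derivative, by a power of the energy. For the Toda lattice one can use integrability instead \cite{Te,KXZ,Zh}.

Our aim is to show that in one dimension no such bound is needed, and to find where global existence really ends. We consider the formal Hamiltonian
\[
{\cal H}=\sum_{n\in\Z}\Big[\frac12\dot u_n^2+V(u_{n+1}-u_n)\Big],
\]
where $V\in C^2(J)$ and $J$ is an open interval, bounded or not. The only assumption is that
\begin{equation}\label{H}
V(r)+\frac a2r^2\to+\infty\quad\mbox{at both ends of $J$, for some $a\ge0$.}
\end{equation}
It holds for every $C^2$ potential on $\R$ which is bounded below, such as $\exp(\exp r^2)$ or $r^2+\sin(\exp r^2)$. It also holds for the Lennard-Jones potential on $(0,\infty)$ and for $-\log(1-r^2)$ on $(-1,1)$. After rescaling, the lattice of \cite{PK} corresponds to
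\begin{equation}\label{poly}
V(r)=\frac{r^2}2+\frac{r^{p+1}}{p+1},\qquad p\ge3\mbox{ odd}.
\end{equation}

Sections 2 and 3 lead to the main result, Theorem 3: under (\ref{H}), all bounded data have unique global solutions. The reason is that the local existence time depends only on the energy {\it density}. In the same sections we adapt the method of \cite{BM} to show that for (\ref{poly}) the solution is global whenever the initial energy in $[-R,R]$ is $o(R^\kappa)$. In Section 4 we prove that this condition is optimal: with $O(R^\kappa)$ in its place, a fixed bond can blow up. Section 5 deals with lattices in higher dimensions. There we prove global existence on $\Z^2$ for restoring forces of arbitrary growth, and show that Theorem 3 itself is false in every dimension $d\ge2$.

\section{Local solutions of the FPU lattice}

In terms of the strains $r_n=u_{n+1}-u_n$ and the velocities $v_n=\dot u_n$, the equations of motion are
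\begin{equation}\label{eq}
\dot r_n=v_{n+1}-v_n,\qquad \dot v_n=V'(r_n)-V'(r_{n-1}).
\end{equation}
They are reversible, so we consider only $t\ge0$. Increasing $a$ and adding a constant to $V$, we may assume that $U(r):=V(r)+ar^2/2\ge r^2/2$. The sublevel sets of $U$ are compact subsets of $J$. Put
\[
h_n=\frac12v_n^2+U(r_n),\qquad j_n=v_{n+1}V'(r_n).
\]
Along a solution,
\begin{equation}\label{bal}
\dot h_n=j_n-j_{n-1}+ar_n(v_{n+1}-v_n)\le j_n-j_{n-1}+a(2h_n+h_{n+1}).
\end{equation}

Let $X$ be the set of states with $\sup_nh_n<\infty$. In other words, the velocities are bounded and the strains lie in a compact subset of $J$. The set $X$ is open in $\ell^\infty\times\ell^\infty$, and is the whole space if $J=\R$. The vector field in (\ref{eq}) is locally Lipschitz on $X$. Hence each datum in $X$ has a unique maximal solution in $C^1([0,T_{\max});X)$, which can be continued as long as $\sup_nh_n$ stays bounded.

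A {\it block} is a set of consecutive integers. We define
\[
m_L=\sup_{I}\sum_{n\in I}h_n,\qquad D=\lim_{L\to\infty}\frac{m_L}L,
\]
where $I$ runs over the blocks of length $L$. The limit exists because $m_L$ is subadditive, and we call it the energy density.

\begin{theor}[Local Existence]
Assume (\ref{H}). For every $M>0$ there is $\tau(M)>0$ such that $T_{\max}>\tau(M)$ for all data in $X$ with $D<M$.
\end{theor}

\pf Choose $\tau>0$ so that $45a\tau\le1/2$ and so that the compact set
\[
K=\big\{r:\ {\rm dist}(r,\{U\le11M\})\le7\tau\sqrt M\big\}
\]
lies in $J$. Put $B=7\tau\sqrt M\max_K|V'|$. Given the datum, fix $L$ so large that
\[
m_L(0)\le ML,\qquad 4B\le ML.
\]
Suppose that the solution exists and satisfies $m_L\le5ML$ on $[0,t]$, where $0<t\le\tau$. We claim that $m_L(t)\le4ML$.

Every block of length $L$ satisfies
\[
\sum_{n}\Big[h_n(0)+\frac1t\int_0^t(h_n+h_{n+1})\,ds\Big]\le11ML.
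\]
It therefore contains an index $n$ for which the bracket is at most $11M$. Call such an index {\it good}. For a good index we have $U(r_n(0))\le11M$ and, by the Cauchy-Schwarz inequality,
\[
\int_0^t(|v_n|+|v_{n+1}|)\,ds\le2\int_0^t\sqrt{h_n+h_{n+1}}\,ds\le2t\sqrt{11M}\le7\tau\sqrt M.
\]
Thus $r_n$ stays in $K$ during the whole interval $[0,t]$, and $\int_0^t|j_n|\,ds\le B$.

Let $I$ be any block of length $L$. Pick a good index $n_-$ in the preceding block of length $L$, and a good index $n_+$ in the following one. We sum (\ref{bal}) over $n_-<n\le n_+$. This range contains $I$ and has at most $3L$ elements, so
\[
\sum_{n\in I}h_n(t)\le3ML+2B+45a\tau ML\le4ML.
\]
This proves the claim. Since $m_L$ is continuous in time, it cannot reach $5ML$ on $[0,\tau]\cap[0,T_{\max})$. As $\sup_nh_n\le m_L$, we conclude that $T_{\max}>\tau$. \cx

We turn to unbounded data for the potential (\ref{poly}). Whenever this potential is considered, $C$ denotes constants depending only on $p$. For a state $x=(r,v)$ put
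\[
e_n=\frac12v_n^2+V(r_n),\qquad W_R=\sum_{|n|\le R}e_n,\qquad \Gamma=\limsup_{R\to\infty}R^{-\kappa}W_R,
\]
with $\kappa$ as in (\ref{kappa}). A componentwise solution of (\ref{eq}) on $[0,T)$ is called {\it tempered} if
\[
\sup_{0\le t\le T'}\ \sup_{R\ge1}R^{-\kappa}W_R(t)<\infty\qquad\mbox{for all }T'<T.
\]
Without some growth restriction uniqueness fails, even for zero data \cite[Section 1]{BM}. The next lemma and theorem use the iteration of \cite{LLL,BM}. We include them because we need the endpoint exponent.

\begin{lemma}
There is $c_0=c_0(p)>0$ with the following property. Let $R\ge1$ be an integer and let $E\ge1$. Suppose that, for $|n|\le R$, two solutions $x,\tilde x$ have the same data and satisfy $e_n,\tilde e_n\le E$ on $[0,t]$. If $tE^{1/\kappa}\le c_0R$, then
\[
|x_n(s)-\tilde x_n(s)|\le C\sqrt E\,2^{-R}\qquad\mbox{for }|n|\le R/2,\ 0\le s\le t.
\]
\end{lemma}

\pf On the interval $\{V\le E\}$ we have $|r|\le CE^{1/(p+1)}$ and $V''\le\omega^2$, where $\omega=CE^{1/\kappa}\ge1$. Let $d_m(s)$ be the maximum of $\omega|r_n-\tilde r_n|$ and $|v_n-\tilde v_n|$ over $|n|\le m$. Then $d_R\le C\sqrt E$, and $d_m(s)\le2\omega\int_0^sd_{m+1}$ for $m<R$. After $k=\lceil R/2\rceil$ iterations,
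\[
d_{R-k}(s)\le C\sqrt E\,\frac{(2\omega t)^k}{k!}\le C\sqrt E\Big(\frac{4e\omega t}R\Big)^k.
\]
If $c_0$ is small, the last factor is at most $4^{-k}\le2^{-R}$. \cx

\begin{theor}[Growing Data]
Let $V$ be given by (\ref{poly}). Every datum with $\Gamma<\infty$ has a tempered solution on $[0,c_0\Gamma^{-1/\kappa})$. Two tempered solutions with the same data coincide wherever both are defined.
\end{theor}

\pf Let $x^R$ be the solution whose data are the given ones for $|n|\le R$ and zero elsewhere. It is global and has constant energy $W_R(0)$, see \cite{PK}. Fix $t<c_0\Gamma^{-1/\kappa}$. For large $R$, Lemma 1 applies to $x^R$ and $x^{R+1}$ with $E=1+W_{R+1}(0)$. Hence $x^R$ converges componentwise, uniformly on $[0,t]$, to a solution $x$. Moreover $|x_n-x_n^R|=O(R^{\kappa/2}2^{-R})$ for $|n|\le R/2$. Consequently $W_{R/2}(s)\le W_R(0)+o(1)$ uniformly on $[0,t]$, so $x$ is tempered.

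Two tempered solutions satisfy $e_n\le QR^\kappa$ for $|n|\le R$ on $[0,T']$, with some $Q\ge1$. Letting $R\to\infty$ in Lemma 1, we see that they agree for a time $c_0Q^{-1/\kappa}$. Finitely many such steps cover $[0,T']$. \cx

\section{Global solutions}

The total energy is infinite, so it gives no a priori bound. Its place is taken by the density.

\begin{lemma}
Assume (\ref{H}). Every solution in $X$ satisfies $D(t)\le e^{3at}D(0)$ for $0\le t<T_{\max}$.
\end{lemma}

\pf On $[0,t]$ the quantities $j_n$ and $h_n$ are bounded uniformly in $n$. By (\ref{bal}),
\[
\frac d{ds}\sum_{n\in I}h_n\le3a\sum_{n\in I}h_n+Q,
\]
where $Q$ depends on the solution and on $t$, but not on the block $I$. Hence $m_L(t)\le e^{3at}(m_L(0)+Qt)$. Divide by $L$ and let $L\to\infty$. \cx

\begin{theor}[Global Existence]
Let $V\in C^2(J)$ satisfy (\ref{H}). For every datum in $X$, problem (\ref{eq}) has a unique solution in $C^1(\R;X)$. If $0\in J$ and the datum also belongs to $\ell^2\times\ell^2$, the solution stays in $\ell^2\times\ell^2$.
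\end{theor}

\pf Suppose that $T_{\max}<\infty$. By Lemma 2, $D(t)<M:=1+e^{3aT_{\max}}D(0)$ for all $t<T_{\max}$. Applying Theorem 1 at a time $t>T_{\max}-\tau(M)$, we continue the solution beyond $T_{\max}$. This is a contradiction.

If $0\in J$, write $V'(r_n)-V'(0)=b_n(t)r_n$. The coefficients $b_n$ are continuous, and uniformly bounded on compact time intervals. With these coefficients, (\ref{eq}) is a linear system which is uniquely solvable both in $\ell^\infty$ and in $\ell^2$. This gives the last assertion. \cx

The same argument shows that the norms with weights $e^{\lambda|n|}$ stay finite if they are finite initially.

\medskip
\noindent{\bf Remark 1}. The global existence theorem of \cite{PK} is the case of (\ref{poly}) with data in $\ell^2\times\ell^2$. The on-site models of \cite{PK} are covered as well. Indeed, suppose that a term $\sum P(u_n)$ with $0\le P\in C^2(\R)$ is added to $\cal H$, and that $u(0)$ is bounded. If $P(u_n)$ is included in $h_n$, then (\ref{bal}) and the proofs of global existence are unchanged. The displacements stay bounded on bounded time intervals because the velocities do.

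\medskip
\noindent{\bf Remark 2}. The power $2$ in (\ref{H}) cannot be raised. For $V=-|r|^{2+\eps}$, the strains $r_n=(-1)^n\rho(t)$ obey $\ddot\rho=4(2+\eps)|\rho|^\eps\rho$, and this equation has solutions which blow up.

\section{Blow up at the critical growth}

In this section $V$ is given by (\ref{poly}). By Theorem 2 with $\Gamma=0$, the condition $W_R(0)=o(R^\kappa)$ implies global existence. We shall show that both this condition and the existence time $c_0\Gamma^{-1/\kappa}$ are optimal, the latter up to a constant factor. A solitary wave of large speed $c$ has energy of order $c^\kappa$, and we send infinitely many such waves towards the origin.

The existence of solitary waves is due to Friesecke and Wattis \cite{FW}. We need bounds uniform in the speed, and derive them from a maximization problem similar to that of \cite{He}. Put $\cA w(\xi)=\int_{\xi-1/2}^{\xi+1/2}w$. This operator is a selfadjoint contraction on $L^2(\R)$ and is bounded from $L^2$ to $H^1$.

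\begin{lemma}
There is $K=K(p)$ with the following property. For each $\lambda\ge1$ there are $\theta,C_\lambda>0$ such that, for all large $c$, the system
\begin{equation}\label{tw}
\psi=\cA w,\qquad w=\cA(c^{-2}\psi+\psi^p)
\end{equation}
has a solution with
\[
\|\psi\|_{H^1}+\|w\|_{H^1}\le K,\qquad|\psi(0)|=\theta,\qquad|\psi(\xi)|+|w(\xi)|\le C_\lambda e^{\lambda\xi}\quad(\xi\in\R).
\]
\end{lemma}

\pf For $c\ge2$, the form $Q(w)=\|w\|_2^2-c^{-2}\|\cA w\|_2^2$ lies between $\frac34\|w\|_2^2$ and $\|w\|_2^2$. Hence
\[
\mu=\sup\Big\{\int(\cA w)^{p+1}:\ Q(w)=1\Big\}
\]
lies between two positive constants independent of $c$.

Let $w_k$ be a maximizing sequence. Since $\int(\cA w_k)^{p+1}\le\frac43\|\cA w_k\|_\infty^{p-1}$, after translations $|\cA w_k(0)|$ is bounded away from zero. A subsequence then converges weakly to some $w\ne0$, and $\cA w_k\to\cA w$ pointwise. With $q=Q(w)\in(0,1]$ we have $Q(w_k-w)\to1-q$. The Brezis-Lieb lemma \cite{BL} gives
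\[
\mu=\int(\cA w)^{p+1}+\lim\int(\cA w_k-\cA w)^{p+1}\le\mu\big[q^{(p+1)/2}+(1-q)^{(p+1)/2}\big].
\]
Thus $q=1$ and $w$ is a maximizer. Its Euler-Lagrange equation is $w-c^{-2}\cA^2w=\mu^{-1}\cA[(\cA w)^p]$. Multiplying $w$ by $\mu^{-1/(p-1)}$, we obtain (\ref{tw}), and the $H^1$ bounds follow from (\ref{tw}).

Since $\psi=\cA^2(c^{-2}\psi+\psi^p)$, we have $\|\psi\|_\infty^{p-1}\ge3/4$. Let $\theta^{p-1}=e^{-\lambda}/2$ and take $c^{-2}\le e^{-\lambda}/2$. Translate the solution so that $0$ is the leftmost point where $|\psi|=\theta$. For $\xi\le-1$ the same equation gives
\[
|\psi(\xi)|\le e^{-\lambda}\sup_{\xi'\le\xi+1}|\psi(\xi')|.
\]
By iteration, $|\psi|\le e^{-\lambda k}$ on $(-\infty,-k]$ for every integer $k\ge0$. Together with the uniform bound on $\psi$ and with (\ref{tw}), this proves the last estimate. \cx

Put $A=c^{2/(p-1)}$ and fix $t_*>0$. Differentiating (\ref{tw}), we see that $S=(\rho,\nu)$, where
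\[
\rho_n(t)=A\,\psi\big(n-c(t_*-t)\big),\qquad\nu_n(t)=Ac\,w\big(n-\tfrac12-c(t_*-t)\big),
\]
solves (\ref{eq}). Since $\sum_nf(n+\xi)^2\le C\|f\|_{H^1}^2$, its energy is at most $CA^{p+1}=Cc^\kappa$.

We now add this wave to a given solution. No stability theory is needed, because the leading edge of the wave decays at a rate larger than the growth rate of errors.

\begin{lemma}
Let $x$ be the solution with given finitely supported data. Let $0\le t'<t_*$ and $\eps>0$. For every large $c$ there is a finitely supported state $z$, vanishing for $n\le ct_*/2$ and of energy at most $Cc^\kappa$, such that the solution $\tilde x$ with data $x(0)+z$ satisfies $|\tilde r_0(t_*)|\ge1/\eps$ and
\begin{equation}\label{close}
\sum_{n\le c(t_*-t)/2}|\tilde x_n(t)-x_n(t)|^2\le\eps^2\qquad(0\le t\le t').
\end{equation}
\end{lemma}

\pf We write $C_*$ for constants which may depend on $x$, $t_*$ and $\lambda$, but not on $c$. By the observation after Theorem 3, $|r_n(t)|\le C_*e^{-2\lambda|n|}$ on $[0,t_*]$. We take $c$ so large that $|r_n|\le A$ there. Let $z$ be the restriction of $S(0)$ to $ct_*/2<n\le N$. By Lemma 3, if $N$ is large enough,
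\[
\|S(0)-z\|_2\le C_*Ac\,e^{-\lambda ct_*/2}.
\]

Write $\tilde x=x+S+(\alpha,\beta)$ and $d=c\|\alpha\|_2+\|\beta\|_2$. The interaction between $x$ and $S$ satisfies
\[
|V'(r_n+\rho_n)-V'(r_n)-V'(\rho_n)|\le CA^{p-2}|r_n||\rho_n|\le C_*c^2e^{-\lambda|n|}e^{-\lambda c(t_*-t)}.
\]
As long as $\|\alpha\|_2\le A$, all the strains involved are at most $CA$ in modulus, and on this range $V''\le Cc^2$. Therefore
\[
\dot d\le C_1c\,d+C_*c^2e^{-\lambda c(t_*-t)}
\]
almost everywhere. The constant $C_1$ depends only on $p$, because $K$ does not depend on $\lambda$. We may thus choose $\lambda=2C_1+2$. Gronwall's lemma gives
\[
d(t)\le C_*Ac^2e^{-ct_*}+C_*c\,e^{-\lambda c(t_*-t)}.
\]
In particular $\|\alpha\|_2\le C_*<A$ for large $c$, so the estimate holds on all of $[0,t_*]$.

It follows that $|\tilde r_0(t_*)|\ge\theta A-C_*$, which tends to infinity with $c$. On $[0,t']$ the function $d$ tends to zero uniformly. So does the norm of $S(t)$ restricted to $n\le c(t_*-t)/2$, which is at most $C_*Ac\,e^{-\lambda c(t_*-t')/2}$. This proves (\ref{close}). \cx

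\begin{theor}[Blow up]
Let $V$ be given by (\ref{poly}) and let $T>0$. There are data with $W_R(0)\le C(R/T)^\kappa$ for all $R$, whose tempered solution exists on $[0,T)$ and satisfies
\[
\limsup_{t\to T}|r_0(t)|=\infty.
\]
\end{theor}

\pf Put $t_k=T(1-2^{-k})$ and $x^0=0$. For $k\ge1$ we obtain $x^k$ from $x^{k-1}$ by Lemma 4, with $t'=t_{k-1}$, $t_*=t_k$ and $\eps=2^{-k}$. We choose the speeds so that $c_{k+1}\ge2c_k$ and the added states $z^k$ have disjoint supports. Then $x^k$ has energy at most $Cc_k^\kappa$. Since $z^k$ vanishes for $n\le c_kT/4$, the datum $\sum_kz^k$ satisfies
\[
W_R(0)\le C\sum_{c_k<4R/T}c_k^\kappa\le C(R/T)^\kappa.
\]

Fix $j\ge1$ and put $\delta=(t_{j+1}-t_j)/2$. For $k>j$ and $t\le t_j$, (\ref{close}) bounds $x^k-x^{k-1}$ by $2^{-k}$ in $\ell^2(n\le\delta c_k)$. Hence $x^k$ converges componentwise, uniformly on $[0,t_j]$, to a solution $x$ with the required data.

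Given $R$, let $k\ge j$ be the least index with $R\le\delta c_{k+1}$. On $[0,t_j]$ the distance between $x$ and $x^k$ in $\ell^2(|n|\le R)$ is at most $1$. Therefore
\[
W_R(t)\le C(1+c_k^\kappa)\le C\big(1+c_j^\kappa+(R/\delta)^\kappa\big).
\]
Thus $x$ is tempered on $[0,T)$. Finally, $|r_0(t_j)|\ge2^j-1$. \cx

\noindent{\bf Remark 3}. It was pointed out in \cite{PK} that a high nonlinearity causes no blow up of localized solutions of the lattice, in contrast with its continuum limit. Theorems 2 and 4 show how far the absence of blow up extends when the data are measured by $W_R$. They do not determine the optimal {\it pointwise} growth of the data, for which Theorem 2 gives the sufficient condition $e_n=o(|n|^{\kappa-1})$.

\section{Some models in higher dimensions}

We now take $J=\R$ and consider the square lattice
\begin{equation}\label{eq2}
\ddot u_x=\sum_{i=1}^2\big[V'(u_{x+{\bf e}_i}-u_x)-V'(u_x-u_{x-{\bf e}_i})\big],\qquad x\in\Z^2.
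\end{equation}
For a bond $b=(x,x')$ with $x'=x+{\bf e}_i$ we put $r_b=u_{x'}-u_x$, and we write $v=\dot u$. As before, the problem is locally well posed for bounded strains and velocities.

The proof of Theorem 1 does not apply. Two good bonds isolate a piece of a chain, whereas in the plane a connected network of bad bonds can have arbitrarily small density. If the force has the restoring sign at large strains, a virial identity overcomes this difficulty. We combine it with a weighted local energy, as in \cite{FD}.

\begin{theor}[Global Existence in the Plane]
Let $V\in C^2(\R)$ satisfy $rV'(r)\ge0$ for $|r|\ge r_*$, with some $r_*$. Then every solution of (\ref{eq2}) with bounded initial strains and velocities is global.
\end{theor}

\pf The potential is bounded below, so we may assume $V\ge0$. For $L\ge1$ and $x_0\in\Z^2$ let $\chi_x=e^{-|x-x_0|/L}$, and let $\chi_b=\chi_x$ for $b=(x,x')$. Then $|\chi_{x'}-\chi_x|\le2\chi_b/L$ and $\sum\chi_x=O(L^2)$. Put
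\[
E=\frac12\sum_x\chi_xv_x^2+\sum_b\chi_bV(r_b).
\]
Choose $M>0$ so that $E(0)\le ML^2$ for all $L$ and $x_0$. Fix $T>0$, and suppose that $\sup_{x_0}E\le2ML^2$ on $[0,t]$, where $t\le T$. The constants below do not depend on $L$, $x_0$ or $t$.

On $[0,t]$, the velocity and the displacement $z=u-u(0)$ satisfy
\[
|v_x|\le2\sqrt ML,\qquad|z_x|\le2\sqrt MLT,\qquad\sum\chi_xz_x^2\le4ML^2T^2.
\]
Summation by parts gives
\[
\frac d{ds}\sum_x\chi_xz_xv_x=\sum_x\chi_xv_x^2-\sum_b\chi_b(r_b+g_b)V'(r_b),
\]
where $g_b=-r_b(0)+z_{x'}(\chi_{x'}-\chi_x)/\chi_b$. We have
\[
|g_b|\le K_0:=r_*+\|r(0)\|_\infty+4\sqrt MT.
\]
If $|r_b|\ge2K_0$, then $(r_b+g_b)V'(r_b)\ge\frac12|r_bV'(r_b)|$. For the other bonds this product is bounded by a constant. Integrating in time, we obtain
\begin{equation}\label{vir}
\int_0^t\sum_{|r_b|\ge2K_0}\chi_b|r_bV'(r_b)|\,ds\le C_2L^2.
\end{equation}

Next, $\dot E=-\sum_b(\chi_{x'}-\chi_x)v_{x'}V'(r_b)$. Let $K\ge2K_0$. For the bonds with $|r_b|\ge K$ we use (\ref{vir}) and the pointwise bound on $v$. For the others we use $\sum\chi_b|v_{x'}|=O(L^2)$, which follows from the Cauchy-Schwarz inequality. The result is
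\[
E(t)\le ML^2+\frac{4\sqrt MC_2}K\,L^2+C_3(K)L.
\]
Choosing first $K$ and then $L$ large, we make the right side at most $\frac32ML^2$. By continuity, $\sup_{x_0}E\le2ML^2$ on $[0,T]\cap[0,T_{\max})$. The velocities, and hence the strains, are bounded there, so $T_{\max}>T$. \cx

We finally show that a lower bound on $V$ cannot replace the sign condition. We shall add to the potential low and narrow bumps which push kinetic energy onto ever sparser grids. Prescribing a motion first and reading off the potential afterwards is a device used for wave systems by Tao \cite{Tao}.

Let $V$ be even. Put $s_x=(-1)^{x_1+x_2}$ and $y_x=s_xu_x$. For a vector $w$ and a bond $b=(x,x')$, we write from now on $w_b=w_x+w_{x'}$. Let $1_b$ be the indicator function of $\{x,x'\}$. Then $|y_b|=|r_b|$, and (\ref{eq2}) becomes
\begin{equation}\label{eqy}
\ddot y=-\sum_bV'(y_b)1_b.
\end{equation}
Solutions of even period $N\ge4$ are regarded as solutions on the torus $\T_N=(\Z/N\Z)^2$. The norm $|\cdot|$ on $\R^{\T_N}$ is the Euclidean one.

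Let $\cT$ be a tree made of bonds of $\T_N$. Let $Z$ be the space of vectors supported on its vertices and orthogonal to $s$. The vectors $1_b$, $b\in\cT$, are linearly independent, as one sees by removing leaves. By a dimension count they form a basis of $Z$. We call a pair of velocities $(w^-,w^+)$ a {\it collision on $\cT$} if
\[
w^+-w^-\in Z,\qquad|w^+|=|w^-|,\qquad w_b^\pm>0\quad(b\in\cT).
\]
The first two conditions express conservation of momentum and of kinetic energy.

\begin{lemma}
For every collision on $\cT$ and every $\eta>0$, there are $\phi_b\in C_c^\infty(\R)$ with $|\phi_b|\le\eta$ and a solution of
\begin{equation}\label{eqY}
\ddot Y=-\sum_{b\in\cT}\phi_b'(Y_b)1_b,\qquad Y(0)=0,
\end{equation}
such that $\dot Y(t)=w^\pm$ for $\pm t\ge1$. For $b\in\cT$ we have $\dot Y_b>0$, and $\phi_b$ is supported in $Y_b([-1,1])$.
\end{lemma}

\pf Write $w^\pm=w^0+z^\pm$ with $z^\pm\in Z$ and $w^0\perp Z$. Then $|z^+|=|z^-|$, and both points lie in the open convex cone
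\[
\Omega=\{z\in Z:\ z_b>0\mbox{ for }b\in\cT\}.
\]
Use coordinates $z=\sum_{b\in\cT}P_b1_b$ and consider the forms $\omega_b=z_b\,dP_b$. Their sum is $\frac12d|z|^2$. We construct a path from $z^-$ to $z^+$ in $\Omega$ on which every $\omega_b$ has total integral zero and partial integrals at most $\eta$ in modulus.

We have $z_b=2P_b+\sum P_{b'}$, where the sum is over the bonds $b'\in\cT$ adjacent to $b$. Consider a loop on which only the coordinates $P_b,P_{b'}$ of two adjacent bonds vary, and which encloses the signed area $\alpha$. On this loop $\oint\omega_b=-\alpha$ and $\oint\omega_{b'}=\alpha$, while the other integrals vanish. The tree is connected. Hence any family of numbers of size $O(\delta)$ with sum zero is the family of integrals over a bounded number of such loops, of length $O(\sqrt\delta)$, based at any given point.

Join $z^-$ to $z^+$ by the radial projection of the segment $[z^-,z^+]$ onto the sphere $|z|=|z^-|$. This arc lies in $\Omega$. Cut it into pieces of length at most $\delta$. On each piece the integrals of the $\omega_b$ are $O(\delta)$ and have sum zero. We cancel them by inserting loops at the end of the piece. For small $\delta$ the resulting path stays in $\Omega$, and its partial integrals are $O(\sqrt\delta)$, as required.

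Parametrize the path by a smooth function $z(t)$ which stops at the corners and equals $z^\pm$ for $\pm t\ge1$. Put $Y(t)=\int_0^t(w^0+z)$. For $b\in\cT$ we have $\dot Y_b=z_b$, so $Y_b$ is a diffeomorphism of $\R$. Define
\[
\phi_b(Y_b(t))=-\int_{-\infty}^tz_b\dot P_b\,dt'.
\]
Then $\phi_b'(Y_b)=-\dot P_b$, which gives (\ref{eqY}). The size and the support of $\phi_b$ follow from the properties of the path. \cx

In Lemma 5 each bond has its own potential. To obtain a single potential, we place the functions $\phi_b$ at different values of the strain.

\begin{lemma}
Let $V$ be smooth and even, and let $0<t_0<t_1$. Let $\bar y:[0,t_1]\to\R^{\T_N}$ be continuous and solve (\ref{eqy}) on $[0,t_0]$ and on $[t_0,t_1]$. Suppose that its one-sided velocities at $t_0$ form a collision on $\cT$. Put $\Sigma=\{\bar y_b(t_0):b\in\cT\}$, and say that a bond $b$ crosses at time $t$ if $|\bar y_b(t)|\in\Sigma$. Assume that
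\begin{itemize}
\item[(i)] the numbers $\bar y_b(t_0)$, $b\in\cT$, are positive and distinct, and no other bond crosses at $t_0$;
\item[(ii)] at each $t\ne t_0$ at most one bond crosses, and it has $\dot{\bar y}_b(t)\ne0$;
\item[(iii)] no bond crosses at $0$ or at $t_1$.
\end{itemize}
Let $\eta>0$. For small $\delta$ there is an even smooth function $\Phi_\delta$, supported within $O(\delta)$ of $\pm\Sigma$ and with $|\Phi_\delta|\le\eta$, and there is a solution $y^\delta$ on $[0,t_1]$ for the potential $V+\Phi_\delta$, such that $y^\delta\to\bar y$ uniformly as $\delta\to0$. The velocities converge uniformly on compact sets of times without crossings.
\end{lemma}

\pf The crossing times are isolated, so they are finite in number. Decreasing $\eta$, we may assume that $\dot{\bar y}_b^2>8\eta$ at each crossing with $t\ne t_0$. With $\phi_b$ and $Y$ from Lemma 5, put
\[
\Phi_\delta(r)=\sum_{b\in\cT}\phi_b\Big(\frac{|r|-\bar y_b(t_0)}\delta\Big),\qquad y^\delta(t_0)=\bar y(t_0),\qquad\dot y^\delta(t_0)=\dot Y(0).
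\]
For small $\delta$ the terms of this sum have disjoint supports. We integrate forward from $t_0$; the backward direction is treated in the same way.

By (i), the function $\sigma\mapsto\delta^{-1}[y^\delta(t_0+\delta\sigma)-\bar y(t_0)]$ solves (\ref{eqY}) up to a force $O(\delta)$. It therefore tends to $Y$ in $C^1([-2,2])$. At time $t_0+2\delta$ the state is $(\bar y(t_0),w^+)+o(1)$, and each bond of $\cT$ has left its bump and is moving away from it. Until some bond meets another bump, $y^\delta$ solves the equation with potential $V$. It stays close to $\bar y$ by continuous dependence on the data.

By (ii), near a later crossing only one bond $b=(x,x')$ meets a bump. The accelerations of $y_x-y_{x'}$ and of all other sites are bounded uniformly in $\delta$, while $\ddot y_b=-2\Phi_\delta'(y_b)+O(1)$. Hence
\[
\frac d{dt}\big[\dot y_b^2+4\Phi_\delta(y_b)\big]=O(|\dot y_b|).
\]
As long as $y_b$ moves monotonically through the bump, which has width $O(\delta)$, the bracket changes by $O(\delta)$. Thus $\dot y_b^2\ge\eta$ throughout, and the bond cannot turn back. It passes in a time $O(\delta)$, and the whole state at the exit differs from the state at the entrance by $O(\delta)$. Repeating this argument at each crossing proves the lemma. \cx

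Let $G_N$ be the grid of sites having at least one coordinate divisible by $N$. We write $b\subset G_N$ if both ends of $b$ lie in $G_N$. A {\it stage} consists of a smooth even potential $V$, an even integer $N\ge4$, a number $A>0$, times $0\le t_-<t_+$, and a solution $y$ of (\ref{eqy}) on $\T_N$ for $0\le t\le t_+$, such that
\begin{itemize}
\item[(a)] if $b\subset G_N$, then $y_b(t_+)>A$, and $\dot y_b>0$ on $[t_-,t_+]$;
\item[(b)] $|y_b|<A$ on $[0,t_-]$ for all $b$, and on $[0,t_+]$ for $b\not\subset G_N$;
\item[(c)] $(t_+-t_-)^2|V''(y_b)|<1/8$ on $[t_-,t_+]$ for all $b$.
\end{itemize}
Condition (c) has the following consequence. On $[t_-,t_+]$ the linearized equation reads $\ddot\zeta=\mathcal L(t)\zeta$, where the norm of $\mathcal L$ on $\ell^\infty$ is less than $(t_+-t_-)^{-2}$. If $\zeta=0$ and $\dot\zeta=w$ at one time, then after a time increment $\sigma$ of either sign, iteration gives
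\[
\|\zeta-\sigma w\|_\infty\le(\sinh1-1)\,|\sigma|\,\|w\|_\infty.
\]
So, within such an interval, the position at one time has an invertible derivative with respect to the velocity at any other time.

\begin{lemma}
Given a stage and $\eps>0$, there is another stage, marked by hats, with the following properties: $\hat V=V$ on $[-A,A]$; $|\hat V-V|\le\eps$; the initial positions and velocities of $\hat y$ and $y$ differ by at most $\eps$ at each site; and
\[
t_+<\hat t_-<\hat t_+<t_++\eps,\qquad\hat A\ge A+1,\qquad\hat y_b(t_+)>A\quad(b\subset G_N).
\]
\end{lemma}

\pf {\it Step 1: the collision.} Let $M$ be a large multiple of $N$ and regard $y$ as a solution on $\T_M$. Let $\cT$ be a spanning tree of the connected grid $G_N\subset\T_M$, and let $\Pi$ be the orthogonal projection onto the corresponding space $Z$. Explicitly, $\Pi w=1_{G_N}(w-\mu s)$, where $\mu$ is the mean of $s_xw_x$ over $G_N$. Put
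\[
w^-=\dot y(t_+),\qquad w^+=w^--\tfrac12\Pi w^-+\Lambda\,\Pi1_{G_M},
\]
with $\Lambda>0$ chosen so that $|\Pi w^+|=|\Pi w^-|$. By periodicity and (a), $|\Pi w^-|$ is a positive constant times $M$. Since $\langle s,1_{G_M}\rangle=-1$, we have $\Pi1_{G_M}=1_{G_M}+O(M^{-2})$ at each site, and $|\Pi1_{G_M}|$ is of order $\sqrt M$. The triangle inequality gives
\[
\tfrac12|\Pi w^-|\le\Lambda\,|\Pi1_{G_M}|\le\tfrac32|\Pi w^-|,
\]
so $\Lambda$ is of order $\sqrt M$. Consequently
\begin{equation}\label{wplus}
w^+=\Lambda1_{G_M}+O(1)\ \mbox{ at each site},\qquad w_b^+\ge\tfrac12w_b^->0\quad(b\subset G_N).
\end{equation}
In particular $(w^-,w^+)$ is a collision on $\cT$.

{\it Step 2: the motion after the collision.} Fix $B>A+1$ such that $|y_b|<B/10$ on $[0,t_+]$ for all $b$. Put
\[
\tau=B/\Lambda,\qquad\hat t_-=t_++\tau/2,\qquad\hat t_+=t_++\tau,\qquad\hat A=3B/2,\qquad\hat N=M.
\]
Let $\bar y$ equal $y$ up to time $t_+$ and continue from there with velocity $w^+$. While the strains stay in $[-3B,3B]$, the accelerations are bounded independently of $M$. Hence, as $M\to\infty$,
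\[
\bar y(t_++\vartheta\tau)=y(t_+)+\vartheta B\,1_{G_M}+o(1),\qquad\dot{\bar y}(t_++\vartheta\tau)=w^++o(1),
\]
uniformly in the site and in $0<\vartheta\le1$.

The set $\Sigma_0=\{y_b(t_+):b\subset G_N\}$ is a finite subset of $(A,B/10)$ and does not depend on $M$. We can therefore fix $M$ so large that $\tau<\eps$, that $\tau^2\max_{|r|\le3B}|V''|<1/8$, and that the following statements hold.
\begin{itemize}
\item[(1)] On $[t_+,\hat t_+]$, the bonds contained in $G_N$ or touching $G_M$ have $\dot{\bar y}_b>0$. All other bonds have $|\bar y_b|<A$.
\item[(2)] On $[\hat t_-,\hat t_+]$, no $|\bar y_b|$ belongs to $\Sigma_0$.
\item[(3)] The inequalities (a)--(c) hold for $\bar y$ and $V$, with $\hat N,\hat A,\hat t_\pm$.
\end{itemize}
Statement (1) follows from (\ref{wplus}) and (b). For (2), the bonds touching $G_M$ have $\bar y_b>B/3$ on that interval. The other bonds of $G_N$ have moved by a positive amount, smaller than the gaps of $\Sigma_0$. For (3), the bonds of $G_M$ advance by $2\vartheta B+o(1)$, and all others by at most $\vartheta B+o(1)$.

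{\it Step 3: general position.} Let $\mathcal R$ be the reflection in the hyperplane orthogonal to $w^+-w^-$, so that $\mathcal Rw^-=w^+$. For $(\xi,w)$ near $(y(t_+),w^-)$, replace $\bar y$ by the trajectory which has position $\xi$ and one-sided velocities $w$ and $\mathcal Rw$ at time $t_+$. The pair $(w,\mathcal Rw)$ is again a collision on $\cT$. If $(\xi,w)$ is close enough, the initial data change by less than $\eps/2$. Also the original inequalities (a)--(c) and the statements (1)--(3) persist, with $\Sigma=\{\xi_b:b\in\cT\}$ in place of $\Sigma_0$.

Fix such a $\xi$ with all the $\xi_b$ distinct. Then condition (i) of Lemma 6 holds at $t_0=t_+$, because $\xi_b>A$ for $b\subset G_N$ and $|\xi_b|<A$ otherwise. By (a), (b), (1) and (2), all other crossings occur in $(t_-,\hat t_-)$ and have $\dot{\bar y}_b>0$.

It remains to exclude simultaneous crossings. For two different bonds $b,b'$, consider the map
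\[
(t,w)\mapsto(\bar y_b(t),\bar y_{b'}(t))\in\R^2,\qquad t\in(t_-,\hat t_-)\setminus\{t_+\}.
\]
It is a submersion. For $t<t_+$ this follows from the consequence of (c) noted above, and for $t>t_+$ from the same argument and the choice of $M$. The preimage of the finite set $(\Sigma\cup-\Sigma)^2$ thus has codimension two, and its projection to the variable $w$ has measure zero. We choose $w$ outside these finitely many null sets.

{\it Step 4: the new potential.} Lemma 6 now applies with $\eta=\eps$. Put $\hat V=V+\Phi_\delta$ and $\hat y=y^\delta$, with $\delta$ small. Since $\min\Sigma>A$, we have $\hat V=V$ on $[-A,A]$. By (2), on $[\hat t_-,\hat t_+]$ the velocities converge and the strains avoid the support of $\Phi_\delta$. Hence (3) shows that we have obtained a stage. The remaining assertions follow from the convergence of the positions and of the initial velocities. \cx

\begin{theor}[Blow up in the Plane]
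Let $V_0$ be any smooth even function on $\R$, and let $\eps>0$. There are a smooth even potential $V$ with $\sup|V-V_0|\le\eps$, and data with $|u_x(0)|,|\dot u_x(0)|\le\eps$ for all $x$, such that the solution of (\ref{eq2}) has $T_{\max}\le\eps$ and
\[
\limsup_{t\to T_{\max}}|u_{{\bf e}_1}(t)-u_0(t)|=\infty.
\]
\end{theor}

\pf Take the potential $V_0$, $N=4$, $y(0)=0$ and $\dot y(0)=\frac\eps21_{G_4}$. With $t_-=0$, a small $t_+<\eps/2$ and $A=3\eps t_+/4$, this is a stage. Starting from it, we apply Lemma 7 repeatedly with tolerances $\eps_1,\eps_2,\dots$, and obtain stages $(V_j,N_j,A_j,t_\pm^j,y^j)$.

The bond $b_0=(0,{\bf e}_1)$ lies in every grid. By continuous dependence in $\ell^\infty$, for each $j\ge1$ there is $\gamma_j>0$ with the following property. For all data within $\gamma_j$ of those of $y^j$, the solution with potential $V_j$ exists on $[0,t_-^j]$ and satisfies
\begin{equation}\label{last}
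\sup_b|y_b|<A_j\ \mbox{ on }[0,t_-^j],\qquad y_{b_0}(t_+^{j-1})>A_{j-1}.
\end{equation}
We choose the tolerances successively so that $\sum_j\eps_j\le\eps/2$ and $\sum_{i>j}\eps_i<\gamma_j$ for all $j$.

The data then converge in $\ell^\infty$, and the times $t_+^j$ increase to some $T\le\eps$. Since $A_j\to\infty$, the potentials converge to a smooth $V$ which equals $V_j$ on $[-A_j,A_j]$, and $|V-V_0|\le\eps$. For the limit data, (\ref{last}) holds for each $j$. By its first inequality, the solution with potential $V_j$ is also the solution with potential $V$ on $[0,t_-^j]$. The latter solution therefore exists on $[0,T)$. By the second inequality, $y_{b_0}$ is unbounded as $t\to T$. \cx

\noindent{\bf Remark 4}. One may take for $V_0$ the harmonic potential or the FPU potential (\ref{poly}). The resulting $V$ then satisfies (\ref{H}), so the chain with the same potential is globally well posed by Theorem 3. A solution on $\Z^2$ is also a solution on $\Z^d$ which does not depend on the other coordinates. Thus a lower bound on the potential guarantees global existence for all bounded data if and only if $d=1$. We do not know whether Theorem 5 remains true for $d\ge3$.

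\end{document}
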